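\documentclass{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Exponentially many entangled cupolets from a single exchange function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cupolet is a periodic orbit obtained by applying a repeating binary code of small controls to a chaotic system. Two cupolets are chaotically entangled when the symbolic output of each, passed through an exchange function, supplies the code of the other. This phenomenon has so far been found by numerical search, in a few hundred instances. We prove that it occurs for every continuous, topologically exact return map of an interval whose switching points satisfy a mild aperiodicity condition. If the controller looks $N$ loops ahead and its bins are small enough, then one exchange function with $O(N)$ states sustains exponentially many (in $N$) entangled pairs. The same holds for rings of any number of systems. For unimodal and symmetric Lorenz maps, each of the codes involved selects one cupolet from every initial condition. When the switching points are not recurrent, the exchange function can be chosen independently of $N$. In that case we list all entangled codes, show that entanglement forms without external preparation, and show that erasing one of several circulating controls permanently changes every member of the ring.
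\end{abstract}

\section{Introduction}
\label{sec:introduction}

Hayes, Grebogi, and Ott (HGO) showed that very small perturbations suffice to dictate the order in which a chaotic trajectory visits the lobes of its attractor \cite{Hayes1993}. Parker and Short added a rounding step to this method and observed that a repeating control code then drives the trajectory onto a periodic orbit, usually the same one from every initial condition \cite{Parker1999}. Such orbits are called \emph{cupolets}.

Morena and Short discovered that cupolets can sustain one another \cite{Morena2013}. The sequence of lobes visited by each of two systems is processed by an \emph{exchange function} and used as the control code of the other, a state that they named \emph{chaotic entanglement}. By testing more than 350 exchange functions on the double scroll oscillator, they found it among more than 150 cupolets. Later studies report hundreds of pairs, some requiring only the identity exchange function, and examine their entropy and geometry \cite{Morena2014, Short2019, Morena2021}. Parker and Short found cupolets in Hindmarsh--Rose neurons and mutual stabilization between such neurons \cite{Parker2022, Parker2023}. The subject is surveyed in \cite{Morena2024}.

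To our knowledge, all of this evidence is numerical, and no theorem says which systems can be entangled or in how many ways. In the procedure of \cite{Morena2013, Short2019}, moreover, one of the two cupolets is first prepared by an external controller.

In this paper we obtain the following results for the one-dimensional return maps on which the control scheme is based. Here $N$ is the number of loops that the controller looks ahead.
\begin{itemize}
\item Any $k\ge2$ systems satisfying condition (A) below, identical or not, can be joined in a ring that has at least $2^{\lfloor\gamma(k-1)N\rfloor}$ entangled states, with $\gamma>0$. The exchange functions have only $O(N)$ states (Theorem~\ref{thm:many}). Exponentially many pairs can also be made to consist of two different cupolets (Corollary~\ref{cor:cross}).
\item For unimodal and symmetric Lorenz maps, each code in these states determines its cupolet independently of the initial condition (Proposition~\ref{prop:unique}).
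\item If the switching points are not recurrent, then an exchange function of fixed size suffices, and the entangled codes can be classified. The ring locks onto one of them within $O(kN)$ loops of its first control, and a single altered bit can change all $k$ cupolets permanently (Theorem~\ref{thm:complete}).
\end{itemize}

The mechanism is that a control places the trajectory next to a preimage of a switching point. About $N$ loops later, the trajectory therefore spells out the kneading sequence \cite{Milnor1988} of that point, and we call this the \emph{echo} of the control. The echo survives both rounding and later controls, so the chaotic system acts as an exact delay line. The delayed action of a control goes back to HGO, and the use of entangled cupolets as a memory was proposed in \cite{Short2019}. The coexistence of many pulse patterns in a delayed loop is known from neural models \cite{Foss1996}. Our contribution is to prove that the cupolet scheme has this structure.

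The one-dimensional reduction is exact for symmetric geometric Lorenz flows, but only approximate for the double scroll oscillator. We do not claim a theorem about that circuit, or about the particular exchange functions tested in \cite{Morena2013}.

Section~\ref{sec:cupolets} sets up the control scheme and proves the two properties of cupolets that we need. Section~\ref{sec:entangled} introduces the exchange function, gives an example, and proves the main theorems. Sections~\ref{sec:future} and~\ref{sec:conclusions} contain open problems and a summary.

\section{Cupolets}
\label{sec:cupolets}

We first put the scheme of \cite{Morena2013} in a form suited to proofs, and then follow the effect of a single control.

\subsection{Generating Cupolets}

A crossing of a control plane is recorded by one coordinate $x\in I=[0,1]$, and time is counted in loops. A \emph{system} consists of the following data.
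\begin{itemize}
\item A continuous return map $F:I\to I$ that is \emph{topologically exact}: every nondegenerate interval is mapped onto $I$ by some iterate of $F$.
\item A nonempty finite set $C\subset(0,1)$ of \emph{switching points}.
\item A \emph{digit} function $s:I\to\{0,1\}$ that is constant on each component of $I\setminus C$ and takes both values on $I\setminus C$.
\end{itemize}
For a unimodal map, $s$ is the usual left or right symbol. For a symmetric attractor with two lobes, $x$ is a radial coordinate, and $s(x)=1$ means that the next crossing is on the other lobe. The digits are then the successive differences, modulo 2, of the sequence of lobes, so changing only the last lobe of a finite sequence amounts to changing only its last digit. We identify mirror images and, in both cases, call the sequence of digits the \emph{visitation sequence}.

The \emph{kneading sequence} of $c\in C$ is $K(c)=K_1(c)K_2(c)\cdots$, where $K_j(c)=s(F^j(c))$. We assume throughout:
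\begin{itemize}
\item[(A)] For each $c\in C$, no iterate $F^j(c)$ with $j\ge1$ lies in $C$, and $K(c)$ is not periodic. It may be eventually periodic.
\end{itemize}
A system is \emph{two-branch} if $C=\{c\}$ and $F$ is strictly monotone on each of $[0,c]$ and $[c,1]$.

Divide $I$ into $M$ equal bins. The \emph{microcontrol} $\pi$ moves a point to the center of its bin. The \emph{coding word} of a point is
\[
r_N(x)=\bigl(s(x),s(F(x)),\dots,s(F^N(x))\bigr).
\]
The \emph{macrocontrol} $\mu$ acts on bin centers, and we allow any rule with the following property.
\begin{itemize}
\item[(M)] The point $\mu(x)$ is the first center to the left of $x$, or the first center to the right of $x$, whose coding word has a different last digit from that of $x$. Adjacent centers with the same coding word have the same image.
\end{itemize}
Such a rule exists whenever both last digits occur among the centers.

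In \cite{Morena2013}, $\mu(x)$ is the nearest center whose coding word differs from that of $x$ in the last digit only. For two-branch systems this is an instance of (M). Indeed, the points sharing their first $N$ digits form an interval on which $F^N$ is monotone, so the last digit changes at most once along it. If it does not change among the centers of that interval, then the rule of \cite{Morena2013} is undefined there, and we may use either available direction. For systems with more branches, (M) is our version of the rule.

A control sequence $u_t\in\{0,1\}$ produces the controlled trajectory
\begin{equation}
\label{eq:control}
y_t=\begin{cases}x_t,&u_t=0,\\ \mu(x_t),&u_t=1,\end{cases}
\qquad s_t=s(y_t),\qquad x_{t+1}=\pi(F(y_t)).
\end{equation}
We call a time with $u_t=1$ a \emph{pulse}, and the time from one pulse to the next a \emph{gap}. A periodic control sequence is a \emph{code}. A \emph{cupolet} of a code is a periodic solution of \eqref{eq:control}, considered up to time shifts that preserve the code. Since $u_t=1$ exactly when $y_t\neq x_t$, different codes have different cupolets.

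\begin{example}
\label{ex:lorenz}
Let $F$ decrease from $1$ to $0$ on $[0,c]$ and increase on $[c,1]$, expanding distances on each branch by at least $\lambda>\sqrt2$. Let $s=1$ on $[0,c)$ and $s=0$ on $[c,1]$. Such an $F$ is the radial form $|T|$ of an odd expanding Lorenz map $T$ with $T(0^+)=-1$. It therefore describes a symmetric geometric Lorenz flow \cite{Guckenheimer1979}, with strips of stable leaves as bins. The family
\[
F_\beta(x)=|\beta x-1|,\qquad \sqrt2<\beta\le2,
\]
also represents the tent maps on their cores.

Exactness follows by a standard argument. Unless both $J$ and $F(J)$ contain $c$, an interval $J$ satisfies $|F^2(J)|\ge\lambda^2|J|/2$, and this growth cannot continue forever. If both contain $c$, then $F(J)\supset[0,c]$ and $F^2(J)=I$.

If $K(c)$ has period $p$, then expansion forces $F^{p+1}(c)=F(c)=0$, so $F^p(c)=c$. Thus (A) holds whenever $c$ is not periodic. For $F_\beta$ this excludes only a countable set of algebraic slopes.
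\end{example}

\subsection{Properties of Cupolets}

Choose $\kappa>0$ so that, for each $b\in\{0,1\}$, some point of $I$ is farther than $3\kappa$ from $s^{-1}(b)$. Define
\begin{align*}
\omega(j)&=\sup\{|J|: J\subset I\text{ an interval},\ F^j(J)\ne I\},\\
\rho(h)&=\min\{\operatorname{dist}(F^j(c),C):c\in C,\ 1\le j\le h\}.
\end{align*}
Condition (A) gives $\rho(h)>0$. The function $\omega$ is nonincreasing because $F$ is onto. It tends to $0$, because every interval of length $\varepsilon$ contains a member of a fixed finite partition of $I$, and exactness applies to each member. Put $\omega(\infty)=0$, and fix $g_0\ge1$ with $\omega(g_0)\le\kappa$.

Given $N$, a horizon $R\ge1$, and a tolerance $0<\eta\le\kappa$, call $M$ \emph{fine} if there is a $\delta\ge1/M$ such that, for all $0\le n\le N+R$,
\begin{itemize}
\item[(F1)] $|F^n(J)|\le\eta/2$ for every interval $J$ with $|J|\le\delta$;
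\item[(F2)] $|z_n-F^n(z_0)|\le\delta$ whenever $|z_{i+1}-F(z_i)|\le1/M$ for $0\le i<n$.
\end{itemize}
By uniform continuity, every sufficiently large $M$ is fine. If $F$ has Lipschitz constant $L\ge2$, we may take $\delta=\eta L^{-(N+R)}/2$, and then
\begin{equation}
\label{eq:bins}
M\ge 2L^{2(N+R)}/\eta
\end{equation}
suffices. We assume for the rest of this section that $M$ is fine. Since $F^N$ is onto, (F1) and the choice of $\kappa$ show that both last digits occur among the centers.

Let $J$ be the interval from a center $x$ to $\mu(x)$, and let $b$ be the last digit of $r_N(x)$. Every center of $J$ other than $\mu(x)$ has last digit $b$. Applying (F1), and the intermediate value theorem between the final two centers, gives two facts:
\begin{itemize}
\item[(M1)] $F^N(J)$ lies within distance $\kappa$ of $s^{-1}(b)$;
\item[(M2)] some point $z$ with $|z-\mu(x)|\le1/M$ has $F^N(z)\in C$.
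\end{itemize}
By (M1), $|J|\le\omega(N)$, so the macrocontrols are arbitrarily small when $N$ is large.

By (M2), a pulse aims the trajectory at a switching point $N$ loops ahead. However, as many as $N/g_0$ further pulses may arrive in the meantime. The next lemma bounds their combined effect by a quantity that depends only on the first of them.

\begin{lemma}[Echo]
\label{lem:echo}
Suppose that all gaps are at least $g_0$. Let $t$ be a pulse, followed by a gap $n\le\infty$. Then there is a $c\in C$ such that
\[
|y_{t+N+j}-F^j(c)|\le\omega(n-j)+\eta\qquad\text{for }0\le j\le\min(n,R).
\]
\end{lemma}

\begin{proof}
By (M2) and (F1), there is a $c\in C$ with
\begin{equation}
\label{eq:aim}
|F^{N+j}(y_t)-F^j(c)|\le\eta/2\qquad(0\le j\le R).
\end{equation}
Fix $j\le\min(n,R)$ and put $\tau=t+N+j$. Let $t=t_0<t_1<\dots<t_q$ be the pulses in $[t,\tau]$, and put $t_{q+1}=\tau$. Write $\xi_i=x_{t_i}$ for $1\le i\le q$, and $\xi_{q+1}=y_\tau$.

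For $1\le i\le q$, let $J_i$ be the interval from $x_{t_i}$ to $y_{t_i}$. For $0\le i\le q$, let $A_i$ be the interval from $F^{t_{i+1}-t_i}(y_{t_i})$ to $\xi_{i+1}$. Only microcontrols act between pulses, so $|A_i|\le\delta$ by (F2). Define $U_{q+1}=\{y_\tau\}$ and
\[
U_i=F^{\tau-t_i}(J_i)\cup F^{\tau-t_{i+1}}(A_i)\cup U_{i+1}\qquad(1\le i\le q).
\]
Each of these three sets meets the next. By downward induction, $U_i$ is an interval containing $y_\tau$ and $F^{\tau-t_i}(\xi_i)$.

For $1\le i\le q$ put $T_i=t_i+N$. Then $T_i\ge\tau$, because $T_1-\tau=n-j$. We claim that
\begin{equation}
\label{eq:claim}
F^{T_i-\tau}(U_i)\ne I\qquad(1\le i\le q),
\end{equation}
and again argue by downward induction. Consider the images under $F^{T_i-\tau}$ of the three pieces of $U_i$.
\begin{itemize}
\item The first image is $F^N(J_i)$. By (M1), it lies within $\kappa$ of $s^{-1}(b)$ for some $b$.
\item The second is $F^{T_i-t_{i+1}}(A_i)$. By (F1), its length is at most $\kappa$.
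\item The third is a point if $i=q$. If $i<q$, it is an interval that $F^{T_{i+1}-T_i}$ does not map onto $I$, by the induction hypothesis. Its length is then at most $\omega(T_{i+1}-T_i)\le\omega(g_0)\le\kappa$.
\end{itemize}
Their union lies within $3\kappa$ of $s^{-1}(b)$, which proves \eqref{eq:claim}.

It follows that $|U_1|\le\omega(n-j)$, and this also holds trivially when $q=0$. The interval $F^{\tau-t_1}(A_0)$ has length at most $\eta/2$, contains $F^{N+j}(y_t)$, and meets $U_1$. Hence
\[
|y_\tau-F^{N+j}(y_t)|\le\omega(n-j)+\eta/2,
\]
and \eqref{eq:aim} completes the proof.
\end{proof}

The second property is independence of the initial condition. One long gap is enough to erase the past.

\begin{proposition}
\label{prop:unique}
Suppose that $\eta<\rho(R)$. A code containing a gap $n$ with $N<n\le R$ has at most $|C|$ cupolets, and every trajectory driven by it lands exactly on one of them. If $|C|=1$, the cupolet is unique and is reached as soon as that gap has been completed once.
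\end{proposition}

\begin{proof}
Let the gap run from $t$ to $t+n$. By (M2), there is a point $z$ within $1/M$ of $y_t$ with $F^N(z)=c\in C$. Let $V$ be the union of the $F^n$-image of the interval from $z$ to $y_t$ and the interval from $F^n(y_t)$ to $x_{t+n}$. Then $V$ is an interval containing both $F^{n-N}(c)$ and $x_{t+n}$.

For $0\le i\le N$, conditions (F1) and (F2) give $|F^i(V)|\le\eta$. This interval contains $F^{n-N+i}(c)$, where $1\le n-N+i\le R$, so it misses $C$. Thus $x_{t+n}$ lies in the largest interval around $F^{n-N}(c)$ on which $r_N$ is constant. By (M), the value $y_{t+n}$ is determined by $c$.

If the code has period $P$, the map $y_{t+n}\mapsto y_{t+n+P}$ therefore takes at most $|C|$ values. It has at most $|C|$ cycles, and it is constant when $|C|=1$.
\end{proof}

\section{Entangled Cupolets}
\label{sec:entangled}

Our exchange function listens for echoes. It is specified by a length $\ell$ and a set $G$ of permitted gaps. Let
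\[
W=\{K_1(c)\cdots K_\ell(c):c\in C\},
\]
and put $e_\tau=1$ if $s_{\tau+1}\cdots s_{\tau+\ell}\in W$, and $e_\tau=0$ otherwise. The rule is:
\begin{quote}
At time $\tau+\ell+1$, emit a 1 (``fire'') if $e_\tau=1$ and the time since the previous firing belongs to $G$. Otherwise emit a 0.
\end{quote}
If $G\supset[n_*,\infty)$, this requires only the last $\ell$ digits and a counter that stops at $n_*$, so it has at most $2^\ell n_*$ states. It never fires unless it has just read a word of $W$.

Now take $k\ge2$ systems $S_1,\dots,S_k$. The sequence emitted from $S_i$ is used as the control sequence $u^{(i+1)}$ of $S_{i+1}$, with indices modulo $k$. The case $k=2$ is the two-way coupling of \cite{Morena2013}. All links use the same $\ell$ and $G$, and each uses the set $W$ of the system that it reads. Identical systems therefore share one exchange function. We take $\kappa$ and $\rho$ to be minima, and $\omega$ to be the maximum, over the systems, and choose $g_0$ accordingly. Put
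\[
D=N+\ell+1,\qquad P=kD.
\]
An \emph{entangled state} is a periodic solution of the closed ring in which pulses occur, counted up to time shift. Its \emph{code} is $u^{(1)}$. In all of the states below, every system receives pulses and follows a cupolet.

As an illustration, take two copies of the Lorenz map whose radial form is $F_2(x)=|2x-1|$. Here $K(c)=1000\cdots$. Choose $\ell=4$ and $G=[7,\infty)$. The exchange function then fires when its system changes lobes and does not change again during the next three loops, provided that it has not fired in the last six. With $N=7$ and $M$ large, each pulse sent to one system produces a pulse to the other $D=12$ loops later. The code
\[
1000000\,1000000\,1000000000
\]
has length $24=2D$, so it circulates indefinitely. We shall see that this pair has exactly 11 entangled states, and that the number grows exponentially with $N$ for the same exchange function.

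In general, say that a system \emph{relays} a code whose gaps lie in $G$ if, along every trajectory driven by the code, each pulse $t$ followed by a gap $n$ satisfies
\begin{equation}
\label{eq:relay}
e_{t+N}=1,\qquad e_{t+N+j}=0\quad\text{for all }j\in G\text{ with }j<n.
\end{equation}

\begin{lemma}
\label{lem:loop}
Let $u$ be a nonzero $P$-periodic code with gaps in $G$. If every $S_i$ relays $u$, then there is an entangled state in which $u^{(i)}$ is $u$ delayed by $(i-1)D$.
\end{lemma}

\begin{proof}
There are finitely many bins, so each $S_i$ has a cupolet for the stated delay of $u$. Place it on that cupolet. By \eqref{eq:relay}, an exchange function that fires at time $t+D$ next fires at time $t+n+D$. With its counter set accordingly, it emits $u^{(i)}$ delayed by $D$. This is $u^{(i+1)}$, including for $i=k$, since $kD=P$.
\end{proof}

A kneading sequence may contain later copies of its own prefix, which look like echoes. The set $G$ allows us to ignore them.

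\begin{theorem}
\label{thm:many}
Let $S_1,\dots,S_k$ satisfy \textup{(A)}. There are constants $\ell$, $N_0$, and $\gamma>0$, depending only on which distinct systems occur, with the following property. For every $N\ge N_0$ there is a set $G$ such that, for all sufficiently large $M$:
\begin{enumerate}
\item[\textup{(a)}] each exchange function has at most $2^{\ell+1}N$ states;
\item[\textup{(b)}] the ring has at least $2^{\lfloor\gamma(k-1)N\rfloor}$ entangled states, no two of whose codes are shifts of one another;
\item[\textup{(c)}] each of these codes has at most $|C|$ cupolets in a system with switching set $C$. In a two-branch system, it selects the same cupolet from every initial condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be the sum of $|C|^2$ over the distinct systems. No kneading sequence is periodic, so we can choose $\ell>Q$ such that no word in any of the sets $W$ has a period at most $Q$. Call $n$ \emph{good} if
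\[
K_{n+1}(c)\cdots K_{n+\ell}(c)\notin W
\]
for every system and each of its switching points $c$. Two occurrences of the same word of $W$ in $K(c)$ start more than $Q$ places apart, since otherwise that word would have a period at most $Q$. Each pair consisting of a switching point and a word of the same system therefore spoils at most one of any $Q+1$ consecutive integers. There are at most $Q$ such pairs, so there are infinitely many good $n$.

For each $h\ge1$, choose $m(h)\ge g_0$ with $\omega(m(h))\le\rho(h)/2$. Choose good integers $n_1,n_2$, and then $N_0\ge n_1+n_2$, with
\begin{align*}
n_1&\ge\ell+m(\ell),\\
n_2&\ge n_1+\ell+m(n_1+\ell),\\
N_0&\ge n_2+\ell+m(n_2+\ell).
\end{align*}
Set $\gamma=1/(n_1+n_2)$. For $N\ge N_0$, define
\[
q=\lfloor\gamma(P-N-1)\rfloor,\qquad n_3=P-q(n_1+n_2),\qquad G=\{n_1,n_2\}\cup[n_3,\infty).
\]
Then $q\ge\lfloor\gamma(k-1)N\rfloor$ and $N<n_3\le N+n_1+n_2\le2N$, which proves (a). Take $R=n_3$ and $\eta\le\kappa$ with $\eta<\rho(R)/2$, and let $M$ be fine for every system.

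For $w\in\{0,1\}^q$, let $u_w$ be the $P$-periodic code that has one gap $n_3$ followed by $q$ pairs of gaps. The $i$th pair is $(n_1,n_2)$ if $w_i=0$, and $(n_2,n_1)$ if $w_i=1$. The gap $n_3$ occurs once per period, so no two of these $2^q$ codes are shifts of one another.

Drive any of the systems by $u_w$, and consider a pulse $t$ followed by a gap $n$. If $h\le R$ and $n\ge h+m(h)$, Lemma~\ref{lem:echo} gives $|y_{t+N+j}-F^j(c)|<\rho(h)$ for $1\le j\le h$. Hence
\begin{equation}
\label{eq:digits}
s_{t+N+1}\cdots s_{t+N+h}=K_1(c)\cdots K_h(c).
\end{equation}
We may always take $h=\ell$, which gives $e_{t+N}=1$. If $n>n_1$, we may take $h=n_1+\ell$, and then $e_{t+N+n_1}=0$ because $n_1$ is good. If $n>n_2$, we may take $h=n_2+\ell$, and likewise $e_{t+N+n_2}=0$. No other element of $G$ is smaller than $n$. Thus \eqref{eq:relay} holds, and Lemma~\ref{lem:loop} proves (b).

Part (c) is Proposition~\ref{prop:unique}, applied to the gap $n_3$.
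\end{proof}

The same exchange function sustains all $2^q$ codes while holding only $O(\log N)$ bits. The code is therefore stored in the chaotic trajectories, and each system really does obtain it from its neighbor.

For two identical two-branch systems, Theorem~\ref{thm:many} pairs each cupolet with a delayed copy of itself. This is \emph{self-entanglement} in the terminology of \cite{Morena2013}. A modification in the spirit of their `complement' exchange function gives \emph{cross-entanglement}.

\begin{corollary}
\label{cor:cross}
For $k=2$, there are exchange functions with $O(N)$ states for which parts \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:many} hold and, in each of those entangled states, the codes of the two systems are not shifts of one another.
\end{corollary}

\begin{proof}
Put $\Delta=n_2-n_1$, and repeat the construction with $P=2(D+\Delta)$. As before, a system driven by $u_w$ causes its exchange function to output $u_w$ delayed by $D$.

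Call a pulse \emph{inner} if it separates the two gaps of a pair, and \emph{outer} otherwise. The pulse ending the long gap is outer, and the two kinds then alternate, so one extra bit of memory distinguishes them. Add a buffer of length $2\Delta$. It delays each outer pulse by $\Delta$. It delays an inner pulse by $2\Delta$ if the preceding gap is $n_1$, and by $0$ if that gap is $n_2$. This multiplies the number of states by a constant.

The buffer interchanges the gaps in every pair. The output is thus $u_{\bar w}$ delayed by $D+\Delta$, where $\bar w$ is the complement of $w$. Two passages restore $u_w$ with delay $P$, so the loop closes as in Lemma~\ref{lem:loop}. Finally, $\bar w\ne w$ because $q\ge1$.
\end{proof}

We can say much more when the kneading sequences contain no false echoes:
\begin{itemize}
\item[(B)] There is an $\ell_0\ge1$ such that $K_{n+1}(c)\cdots K_{n+\ell_0}(c)\ne K_1(c')\cdots K_{\ell_0}(c')$ for all $c,c'\in C$ and all $n\ge1$.
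\end{itemize}
By (A) and continuity, every point close enough to $c'$ is followed by the digits $K_1(c')\cdots K_{\ell_0}(c')$. Hence (B) implies that $\rho_*=\inf_h\rho(h)$ is positive.

In Example~\ref{ex:lorenz}, a repetition of the first $\ell_0$ digits at place $n+1$ forces $|F^n(c)-c|\le\lambda^{-\ell_0}$. Thus (B) holds there whenever $c$ is not recurrent. It is standard that this happens for a dense set of slopes $\beta$ (see \cite{Brucks2004}).

Assume that every system in the ring satisfies (B), with a common $\ell_0$. Choose $m\ge1$ with $\omega(m)\le\rho_*/2$, and set
\begin{equation}
\label{eq:constants}
\ell=m+2\ell_0-1,\qquad g=\max(\ell+m,g_0),\qquad G=[g,\infty).
\end{equation}
This exchange function is a word detector with a fixed refractory period, and it depends on neither $N$ nor $M$. For the rest of the section, let $N\ge g$, $R=P+\ell$, and $\eta\le\kappa$ with $\eta<\rho_*/2$, and let $M$ be fine.

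\begin{lemma}
\label{lem:clean}
Suppose that all gaps are at least $g$, and let $t$ be a pulse followed by a gap $n\le\infty$. Then $e_{t+N}=1$, and $e_{t+N+j}=0$ for $1\le j\le\min(n-1,P)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:echo}, there is a $c$ with $s_{t+N+i}=K_i(c)$ for $1\le i\le\min(n-m,R)$. Since $n-m\ge\ell$, we have $e_{t+N}=1$.

Now consider the window of $\ell$ digits that defines $e_{t+N+j}$. If $j+\ell_0\le n-m$, the window begins with $K_{j+1}(c)\cdots K_{j+\ell_0}(c)$. By (B), it is not in $W$.

Otherwise, $d=n-j$ satisfies $1\le d\le m+\ell_0-1$, so $d+\ell_0\le\ell$. Places $d+1,\dots,d+\ell_0$ of the window then hold the beginning of the echo of the next pulse, which is $K_1(c')\cdots K_{\ell_0}(c')$ for some $c'$. By (B), no word of $W$ contains this block in those places.
\end{proof}

\begin{theorem}
\label{thm:complete}
Under \textup{(A)} and \textup{(B)}, the ring with the exchange functions \eqref{eq:constants} has the following properties.
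\begin{enumerate}
\item[\textup{(a)}] \emph{Spontaneous formation.} Start from arbitrary bins and arbitrary states of the exchange functions. If a pulse is ever emitted, first at time $t_*$, then all $k$ control sequences are nonzero and $P$-periodic after time $t_*+P$. The ring reaches an entangled state in finite time.
\item[\textup{(b)}] \emph{Classification.} The codes of the entangled states are exactly the nonzero $P$-periodic sequences whose gaps are all at least $g$. As $N\to\infty$, their number is asymptotic to $\theta^P$, where $\theta>1$ solves $\theta^g=\theta^{g-1}+1$. At most $P$ of them are shifts of any given one.
\item[\textup{(c)}] \emph{Fragility.} In an entangled state with $p$ pulses per $P$ loops, let one emitted bit be changed in transit. Suppose that the change erases a pulse and $p\ge2$, or that it inserts a pulse at distance at least $g$ from the others in that sequence. Then the ring passes permanently to an entangled state with $p-1$ or $p+1$ pulses, respectively. None of the $k$ systems recovers its former code or visitation sequence.
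\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every emitted sequence has gaps at least $g$, so Lemma~\ref{lem:clean} applies to every system. Suppose that $S_i$ receives a pulse at time $t$. Then $e_{t+N}=1$, so its exchange function fires at time $t+D$ unless it has fired during the preceding $g-1$ loops. Since $D>g$, the system $S_{i+1}$ receives a pulse in $(t,t+D]$ in either case. Following this around the ring shows that every system receives a pulse by time $t_*+P$, and that each pulse is followed by another within $P$ loops. All gaps therefore lie in $[g,P]$.

Let $t_0$ be the first pulse received by $S_i$. Lemma~\ref{lem:clean} now gives $e_{t+N}=u^{(i)}_t$ for all $t\ge t_0$. After time $t_0+D$, the exchange function can fire only at times $t+D$ with $t>t_0$ a pulse. It does fire at each such time, since its previous firing was no later than $t^-+D$, where $t^-\le t-g$ is the preceding pulse. Hence
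\begin{equation}
\label{eq:shift}
u^{(i+1)}_{t+D}=u^{(i)}_t\qquad\text{for all }i\text{ and all }t>t_*+P.
\end{equation}
Applying this $k$ times gives $u^{(i)}_{t+P}=u^{(i)}_t$. The ring has finitely many states, so it reaches a periodic solution, and that solution contains pulses.

(b) By (a), the code of any entangled state has the stated form. Conversely, every such code is relayed by Lemma~\ref{lem:clean}, and is realized by Lemma~\ref{lem:loop}.

Together with the zero sequence, these codes correspond to closed walks of length $P$ in the graph with edges $1\to2\to\dots\to g$, $g\to g$, and $g\to1$, where the last edge marks a pulse. The adjacency matrix of this graph is primitive, with characteristic polynomial $x^g-x^{g-1}-1$. By the Perron--Frobenius theorem, the trace of its $P$th power is asymptotic to $\theta^P$.

(c) Say that the altered bit is $u^{(1)}_{t_1}$. Define $\tilde u^{(i)}$ by changing $u^{(i)}$ at the times
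\[
t_1+(i-1)D+\nu P,\qquad\nu=0,1,2,\dots.
\]
By \eqref{eq:shift} and the hypotheses, all gaps of $\tilde u^{(i)}$ lie in $[g,P]$. If $S_i$ is driven by $\tilde u^{(i)}$, then Lemma~\ref{lem:clean} gives $e_{t+N}=\tilde u^{(i)}_t$, so its exchange function emits $\tilde u^{(i)}$ delayed by $D$. This agrees with $\tilde u^{(i+1)}$ at all times, with the single exception of the altered bit.

The sequences $\tilde u^{(i)}$ therefore solve the equations of the disturbed ring. That solution is unique, because each emitted bit depends only on earlier digits and firings. Every system eventually has $p\mp1$ pulses per $P$ loops. This number can be read from its visitation sequence through $e$, so that sequence has changed as well.
\end{proof}

Finiteness alone would give eventual periodicity, but with a bound of order $M^k$ on the transient and no description of the outcome. Part (a) fixes the codes within $P=O(kN)$ loops. The bins themselves may take longer to become periodic. For two-branch systems whose code has a gap longer than $N$, Proposition~\ref{prop:unique} shows that they need at most two more periods.

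The hypothesis that a pulse is emitted is very weak. Let $O$ be an open neighborhood of $C$ so small that, for $x\in O$, the points $F(x),\dots,F^\ell(x)$ avoid $C$ and spell a word of $W$. By exactness, the set of $x$ with $F^\tau(x)\in O$ for some $\tau\ge g$ is open and dense. Suppose that one system starts in the bin of such an $x$, and that $M$ is large enough. Unless a pulse comes earlier, its trajectory displays that word, so some exchange function fires by time $\tau+\ell+1$. For $F_\beta$, Lebesgue-almost every orbit is dense, by exactness and the theorem of Li and Yorke on piecewise expanding maps \cite{Li1978}. For these maps, the proportion of initial bins that leave the ring silent thus tends to zero as $M\to\infty$.

Fragility to altered bits coexists with tolerance to small noise. Lemma~\ref{lem:echo} uses the microcontrol only through the bound $|x_{t+1}-F(y_t)|\le1/M$. The codes are therefore unaffected by arbitrary errors of up to half a bin in every loop.

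We can now justify the opening illustration. For $F_2$ we have $\ell_0=1$, $\rho_*=1/2$, and $\omega(j)\le2^{1-j}$. We may take $\kappa=\eta=1/8$, $g_0=4$, and $m=3$. Then \eqref{eq:constants} gives $\ell=4$ and $g=7$, and the crude bound \eqref{eq:bins} shows that $M\ge2^{6N+32}$ suffices for a pair. For $N=7$, the period is $P=24$. Up to shift, the cyclic gap patterns with all entries at least 7 are
\begin{gather*}
(24),\qquad (7,17),\ (8,16),\ (9,15),\ (10,14),\ (11,13),\ (12,12),\\
(7,7,10),\ (7,8,9),\ (7,9,8),\ (8,8,8).
\end{gather*}
Each contains a gap longer than $N$, so it determines one cupolet in each system. These are the 11 entangled states. For general $N$, the period is $P=2N+10$ and $\theta>1.25$, so there are more than $1.25^{2N}$ entangled states once $N$ is large.

\section{Future Research}
\label{sec:future}

The main open problem is to remove the one-dimensional reduction. For a return map in two variables, the switching set is a curve, and a pulse produces a continuum of possible echoes. Strong transverse contraction should make their first digits agree. Verifying this for the double scroll oscillator would probably require validated numerics.

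Second, Theorem~\ref{thm:many} allows recurrent switching points, but Theorem~\ref{thm:complete} does not. We do not know whether a small exchange function can always find the phase of an incoming code from an arbitrary initial state.

Third, we have not optimized the exponents or the number of bins. For Lipschitz systems satisfying (B) and fixed $k$, the bound \eqref{eq:bins} allows $M=e^{O(N)}$. The ring then has only $e^{O(N)}$ states, so exponential growth is the correct order at that resolution. It would be useful to find the best rate, and to decide whether the identity or integrate-and-fire exchange functions also give exponential growth.

\section{Conclusions}
\label{sec:conclusions}

A macrocontrol leaves a recognizable echo in the visitation sequence, and neither rounding nor suitably spaced later controls can erase it. It follows that chaotic entanglement occurs in every system satisfying (A). A single small exchange function supports exponentially many entangled states, in pairs and in rings of any size, and in two-branch systems the codes that we construct determine their cupolets uniquely. Under the additional condition (B), we have found all entangled codes and proved that entanglement forms spontaneously. We have also identified single-bit disturbances that permanently alter every system in the ring.

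\end{document}
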